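\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{float}
\usepackage{algorithmic}
\usepackage{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}{Fact}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof for Differentially Private Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs, with better bounds, of the two theorems of [Ene-Nguyen-Nguyen-Vladu, RANDOM '25] on private linear programming. For homogeneous LPs $Ax\ge0$ with margin $\rho_0$, an efficient $(\epsilon,\delta)$-differentially private algorithm violates $O(\frac{d^{1.5}}{\epsilon}\sqrt{\log\frac1{\rho_0}}\log\frac1{\beta\delta})$ constraints with probability at least $1-\beta$. This matches the best known dependence on $d$. The algorithm is a perceptron that rescales slightly at every step, and its analysis is a one-step inequality in expectation for a single potential. For feasible LPs $Ax\le b$, $x\ge0$ with integer entries bounded by $U$, one call to this algorithm and a rounding step that never reads the constraints give $O(\frac{d^{2}}{\epsilon}\sqrt{d+\log U}\log\frac1{\beta\delta})$ violations. Equality constraints never have to be identified.
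\end{abstract}

\section{Introduction}

Suppose that each inequality of a linear program $Ax\le b$, $x\ge0$ in $d$ variables belongs to one person, and that we wish to publish a solution that reveals little about any one of them. A single inequality can cut away almost the whole feasible region, so a differentially private solver must be allowed to violate some inequalities. The question is how few violations can be achieved in polynomial time.

This model goes back to \cite{HRRU14}. Kaplan et al.\ \cite{KMMST25} gave the first efficient solver that satisfies all but $\mathrm{poly}(d)$ constraints exactly, and showed that $\Omega(d)$ violations are necessary. Ene, Nguyen, Nguyen and Vladu \cite{ENNV25} reduced the number to $\tilde O(d^2/\epsilon)$ for LPs with positive margin and $\tilde O(d^4/\epsilon)$ in general. Two recent papers \cite{CZ26,ENNV26} reach $\tilde O(d^{1.5}/\epsilon)$ for positive margin, and the second reaches $\tilde O(d^2/\epsilon)$ in general. All four solvers alternate between running a noisy perceptron and extracting a rescaling from it. Those that handle zero margin also have to find and privately release the equality constraints of the LP.

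The purpose of this paper is to show that the theorems of \cite{ENNV25} need neither of these mechanisms.

\subsection{Our contribution}

Throughout, $\beta,\delta,\rho_0\in(0,\frac12]$ and $0<\epsilon\le2\log\frac1\delta$, a range that contains the usual one, $\epsilon\le1$. The margin is defined in Section \ref{sec:prelim}.

\begin{thm}\label{thm:margin}
There is an efficient $(\epsilon,\delta)$-differentially private algorithm with the following guarantee. If the system $Ax\ge0$ has margin at least $\rho_0$, then with probability at least $1-\beta$ it outputs $x\ne0$ such that $\ip{a_i}{x}>0$ for all but
\[
O\left(\frac{d^{1.5}}{\epsilon}\sqrt{\log\frac1{\rho_0}}\,\log\frac1{\beta\delta}\right)
\]
rows $a_i$ of $A$.
\end{thm}

This implies Theorem 1.1 of \cite{ENNV25}, where the bound is $O(\frac{d^2}{\epsilon}\sqrt{\log\frac1{\rho_0}}\log^2\frac d{\beta\delta})$. The exponent $1.5$ was first obtained in \cite{CZ26,ENNV26}. What is new here is the algorithm and its proof, which also avoid the factors of $\log\log\frac1{\rho_0}$ in those two bounds.

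\begin{thm}\label{thm:general}
There is an efficient $(\epsilon,\delta)$-differentially private algorithm for LPs $Ax\le b$, $x\ge0$ with integer entries of absolute value at most a public integer $U\ge2$, with the following guarantee. If the LP is feasible, then with probability at least $1-\beta$ it outputs $x\ge0$ that satisfies all but
\[
O\left(\frac{d^{2}}{\epsilon}\sqrt{d+\log U}\,\log\frac1{\beta\delta}\right)
\]
of the constraints.
\end{thm}

This implies Theorem 1.2 of \cite{ENNV25}, where the bound is $O(\frac{d^4}{\epsilon}\sqrt{\log dU}\log^{2.5}\frac d{\beta\delta})$. For small $U$ it is weaker than the bound of \cite{ENNV26} by about $\sqrt d$.

The proofs use no result from the literature on private LPs or on rescaling. They rely on the Gaussian and exponential mechanisms, the norm of a Gaussian matrix and, for Theorem \ref{thm:general} only, the classical algorithm for simultaneous Diophantine approximation.

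\subsection{Our techniques}

In \cite{ENNV25,CZ26,ENNV26} the perceptron runs for an epoch. A random combination of the rows that it used then supplies a direction for a rank-one or rank-two rescaling. The analysis has to show that the noisy iterate stays short during the epoch, that the random direction is long enough, and that it remains useful after noise is added.

Our algorithm has no epochs, random directions or stopping tests. Each iteration releases noisy copies of the mean $u$ and the second moment $M$ of the normalized rows that the current point $x$ violates. It moves $x$ a little along $u$, and stretches space by roughly $I+\lambda M$. Since $\tr M=1$, the stretch increases volumes by about $1+\lambda/d$ per dimension. It moves a feasible unit vector $y$ by at most $\lambda\ip uy$, and the perceptron step decreases $\|x-y\|^2$ by a multiple of this same quantity. So in the potential
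\[
\|y\|\left(1+\left\|x-y/\|y\|\right\|^2\right)
\]
one step pays for the other, and feasible points grow at a rate of only $1+O(\lambda^2)$. When $\lambda$ is a small multiple of $1/d$, the two rates cannot coexist for long with a ball of feasible points. The noise has mean zero and affects only the $O(\lambda^2)$ terms, so the argument takes place entirely in expectation.

For general LPs, we relax every constraint by a tiny amount, solve once, and replace the answer by a nearby rational point with a small common denominator. That point exactly satisfies \emph{every} integer inequality with small coefficients that the answer nearly satisfied. The rounding therefore needs no access to the input and costs no privacy. It replaces the repeated elimination of equalities in \cite{KMMST25,ENNV25}, and the filtering of tight rows and tree of private span computations in \cite{ENNV26}.

\subsection{Related work}

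\textbf{Rescaling algorithms}. The rescaled perceptron is due to Dunagan and Vempala \cite{DV08}. Rescaling by a second-moment matrix, and the observation that this matrix hardly moves feasible points when the corresponding mean is short, come from Hoberg and Rothvoss \cite{HR17} and Dadush, V\'egh and Zambelli \cite{DVZ20}. Comparing a determinant with the lengths of a few feasible points is also an established argument; see \cite{DVZ20,ENNV26}. The ellipsoid method and the second-order perceptron \cite{CCG05} change the metric at every step, as we do. Our estimate for the perceptron step is the usual one for projected gradient descent \cite{Zin03}.

\medskip\noindent\textbf{Private LP solvers}. Updating with a noisy average of the violated rows goes back to noise-tolerant learning \cite{Byl94,BFKV98}, and is used in all of \cite{KMMST25,ENNV25,CZ26,ENNV26}. The last two are the closest to our work. In them, too, the progress of the perceptron offsets the stretching of feasible points, through a shrinking term applied once per epoch. Two small devices that we use appear in \cite{CZ26}: dividing by the larger of a count and a threshold, and repeating a public row to make sure that it is satisfied.

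\medskip\noindent\textbf{Rounding}. Simultaneous approximation \cite{LLL82} was used to handle lower-dimensional polyhedra by Gr\"otschel, Lov\'asz and Schrijver \cite{GLS88}, and to preserve the signs of small integer forms by Frank and Tardos \cite{FT87}. Lemma \ref{lem:round} is their argument. Our only addition is to use it as post-processing for a private solver.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation}. We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, $\overline a=a/\|a\|$, and $e_1,\dots,e_d$ for the standard basis. The map $\Pi(x)=x/\max\{1,\|x\|\}$ is the projection onto the unit ball. It does not increase the distance to any point of the ball. Logarithms are natural. As in earlier work, running time is measured in real arithmetic with exact sampling.

\medskip\noindent\textbf{Linear programs}. A homogeneous LP is given by nonzero rows $a_1,\dots,a_n\in\R^d$. Its feasible cone is $\cP=\{z:Az\ge0\}$, and its margin is $\rho(A)=\max_{\|z\|\le1}\min_i\ip{\overline a_i}{z}$. We let
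\[
m(z)=|\{i:\ip{a_i}{z}\le0\}|
\]
count the rows that $z$ does not satisfy strictly.

\medskip\noindent\textbf{Differential privacy}. Two LPs are neighbors if one is obtained by adding a row to the other. An algorithm $\mathcal A$ is $(\epsilon,\delta)$-differentially private (DP) if $\Pr[\mathcal A(D)\in O]\le e^\epsilon\Pr[\mathcal A(D')\in O]+\delta$ for all neighbors $D,D'$, feasible or not, and all events $O$. Post-processing preserves this property, and the parameters add under adaptive composition \cite{DR14}. The sensitivity of a query is the largest Euclidean distance between its values on neighbors, where a matrix is viewed as the vector of its entries.

\begin{thm}[Adaptive Gaussian mechanism \cite{BS16}]\label{thm:gauss}
Answer $N$ adaptively chosen queries, each of sensitivity at most $s$, by adding independent $N(0,\sigma^2)$ noise to every coordinate. The sequence of answers is $(\kappa+2\sqrt{\kappa\log(1/\delta)},\delta)$-DP, where $\kappa=Ns^2/(2\sigma^2)$.
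\end{thm}

\begin{thm}[Exponential mechanism \cite{MT07}]\label{thm:exp}
Let $m$ be a score of sensitivity $1$ on a list of $N$ candidates. Choosing a candidate $z$ with probability proportional to $e^{-\epsilon m(z)/4}$ is $(\frac\epsilon2,0)$-DP. With probability at least $1-\frac\beta2$, the chosen score exceeds the minimum by at most $\frac4\epsilon\log\frac{2N}\beta$.
\end{thm}

\noindent\textbf{Gaussian matrices}. A $d\times d$ matrix $G$ of independent standard Gaussians has $\E\|G\|\le2\sqrt d$ \cite[Theorem 5.32]{Ver12}, and $\mathrm{Var}\|G\|\le1$ by the Gaussian Poincar\'e inequality. We use this in the following form.

\begin{fact}\label{fact:norm}
$\E\|G\|^2\le5d$.
\end{fact}

\section{A One-Phase Private Perceptron for Positive Margin LPs}

\subsection{Algorithm}

Algorithm \ref{alg:main} keeps a change of coordinates $B_t$ and a point $x_t$ of the unit ball. In the current coordinates, a row $a_i$ becomes $B_t^\top a_i$ and a point $z$ becomes $B_t^{-1}z$. The parameters are
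\begin{gather*}
\lambda=\frac1{200d},\qquad \sigma^2=\frac1{5d},\qquad T=\left\lceil800d^2\log\frac{10}{\rho_0}\right\rceil,\\
R=\left\lceil\log_2\frac2\beta\right\rceil,\qquad N=RT,\qquad \nu=\frac{30}\epsilon\sqrt{dN\log\frac1\delta}.
\end{gather*}

\begin{algorithm}[H]
\caption{One-phase private perceptron}\label{alg:main}
\begin{algorithmic}[1]
\STATE Make $R$ independent runs of lines \ref{line:init}--\ref{line:rescale}:
\STATE \quad $x_1=e_1$, $B_1=I$\label{line:init}
\STATE \quad for $t=1,\dots,T$:
\STATE \qquad Record the candidate $B_tx_t$
\STATE \qquad $v_i=B_t^\top a_i/\|B_t^\top a_i\|$ for all $i$, \ $S_t=\{i:\ip{v_i}{x_t}\le0\}$, \ $n_t=\max\{|S_t|,\nu\}$
\STATE \qquad $u_t=\frac1{n_t}\sum_{i\in S_t}v_i$, \ $M_t=\frac1{n_t}\sum_{i\in S_t}v_iv_i^\top$
\STATE \qquad Add independent $N(0,\sigma^2)$ noise to every entry of $u_t,M_t$ to obtain $\widehat u_t,\widehat M_t$
\STATE \qquad $x_{t+1}=\Pi(x_t+3\lambda\widehat u_t)$
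\STATE \qquad $X_t=\frac\lambda2(\widehat M_t+\widehat M_t^\top)$, \ $F_t=I+X_t+X_t^2$, \ $B_{t+1}=B_tF_t^{-1}$\label{line:rescale}
\STATE Return one of the $N$ candidates $z$, chosen with probability proportional to $e^{-\epsilon m(z)/4}$
\end{algorithmic}
\end{algorithm}

The term $X_t^2$ makes $F_t$ positive definite whatever the noise is, so every $B_t$ is invertible. The point $x_t$ is not transformed when the coordinates change. Note that $|S_t|=m(B_tx_t)$, and that all candidates are nonzero almost surely. Each iteration takes $O(nd^2+d^3)$ operations.

\subsection{Privacy analysis}

\begin{prop}\label{prop:privacy}
Algorithm \ref{alg:main} is $(\epsilon,\delta)$-DP.
\end{prop}

\begin{proof}
The earlier noisy answers determine $x_t$ and $B_t$. Given these, the query $f=(u_t,M_t)$ is a sum of at most $n_t$ vectors $(v_i,v_iv_i^\top)$ of norm $\sqrt2$, divided by $n_t$. A new row either leaves $f$ unchanged, or contributes one more such vector $h$ and changes $n_t$ to some $n_t'\in[n_t,n_t+1]$. In the second case $f$ changes by
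\[
\left\|\frac{n_tf+h}{n_t'}-f\right\|=\frac{\|h-(n_t'-n_t)f\|}{n_t'}\le\frac{2\sqrt2}\nu\le\frac3\nu .
\]
Theorem \ref{thm:gauss} with $s=3/\nu$ gives $\kappa=\epsilon^2/(40\log\frac1\delta)\le\epsilon/20$ and $2\sqrt{\kappa\log(1/\delta)}=\epsilon/\sqrt{10}$. So the list of candidates is $(\frac\epsilon2,\delta)$-DP. The final choice is $(\frac\epsilon2,0)$-DP by Theorem \ref{thm:exp}.
\end{proof}

\subsection{Utility analysis}

\begin{prop}\label{prop:utility}
If $\rho(A)\ge\rho_0$, then with probability at least $\frac12$ a run records a candidate $z$ with $m(z)<\nu$.
\end{prop}

Let $C=B_{T+1}^{-1}=F_T\cdots F_1$ be the total stretch applied in the run. We use two lemmas. The first says that $C$ lengthens feasible points only at second order in $\lambda$. The second says that it increases volume at first order.

\begin{lem}\label{lem:length}
For every $z\in\cP$, \ $\E\|Cz\|\le5e^{44\lambda^2T}\|z\|$.
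\end{lem}

\begin{lem}\label{lem:det}
$\E\log\det C\ge\lambda\sum_{t=1}^T\E\tr M_t-4d\lambda^2T$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:utility}]
Let $z^*$ attain the margin. The $2d$ points $z^*\pm\rho_0e_j$ lie in $\cP$ and have norm at most $2$. By the Hadamard, AM--GM and triangle inequalities,
\[
(\det C)^{1/d}\le\frac1d\sum_j\|Ce_j\|\le\frac1{2d\rho_0}\sum_{j,\pm}\|C(z^*\pm\rho_0e_j)\|.
\]
Lemma \ref{lem:length} and Jensen's inequality then give $\E\log\det C\le d\log\frac{10}{\rho_0}+44d\lambda^2T$. Comparing this with Lemma \ref{lem:det},
\[
\E\left[\frac1T\sum_{t=1}^T\tr M_t\right]\le48d\lambda+\frac d{\lambda T}\log\frac{10}{\rho_0}\le\frac12 .
\]
Now $\tr M_t=\min\{1,|S_t|/\nu\}$. If $|S_t|\ge\nu$ for all $t$, the average in brackets equals $1$. By Markov's inequality this has probability at most $\frac12$.
\end{proof}

To prove the lemmas, fix an iteration, condition on everything that precedes its noise, and drop the index $t$. We have $\|u\|,\|M\|\le1$, and Fact \ref{fact:norm} gives $\E\|\widehat M-M\|^2\le1$. Hence
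\begin{equation}\label{eq:moments}
\E\widehat u=u,\qquad\E\|\widehat u\|^2\le2,\qquad\E X=\lambda M,\qquad\E\|X\|^2\le4\lambda^2 .
\end{equation}
Apart from the independence of $\widehat u$ and $X$, this is all that we use about the noise.

\begin{proof}[Proof of Lemma \ref{lem:length}]
We may assume $z\ne0$. For $\|x\|\le1$ and $y\ne0$ define
\[
\phi(x,y)=\|y\|\left(1+\|x-\overline y\|^2\right)=(2+\|x\|^2)\|y\|-2\ip xy,
\]
so that $\|y\|\le\phi(x,y)\le5\|y\|$. An iteration takes $x=x_t$ to $x'=x_{t+1}$, and $y=B_t^{-1}z$ to $Fy$. It suffices to show that
\begin{equation}\label{eq:step}
\E\,\phi(x',Fy)\le(1+44\lambda^2)\,\phi(x,y),
\end{equation}
for then $\E\|Cz\|\le\E\,\phi(x_{T+1},Cz)\le(1+44\lambda^2)^T\cdot5\|z\|$.

The definition of $S$ gives $\ip ux\le0$. Since $z$ is feasible, $\ip{v_i}y\ge0$ for all $i$, and therefore
\begin{equation}\label{eq:key}
\|My\|\le\frac1{n_t}\sum_{i\in S}|\ip{v_i}y|=\ip uy .
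\end{equation}
As $\phi$ is positively homogeneous in $y$, we may assume $\|y\|=1$ when proving \eqref{eq:step}.

\emph{Moving $x$.} The projection does not increase the distance to $y$, so by \eqref{eq:moments},
\begin{equation}\label{eq:move}
\E\,\phi(x',y)\le1+\E\|x-y+3\lambda\widehat u\|^2\le\phi(x,y)-6\lambda\ip uy+18\lambda^2 .
\end{equation}

\emph{Moving $y$.} Condition on $x'$, which is independent of $X$. We have $\|X^2y\|\le\|X\|^2$ and
\[
\|y+Xy\|\le\tfrac12\left(1+\|y+Xy\|^2\right)\le1+\ip y{Xy}+\tfrac12\|X\|^2 .
\]
Substitute $Fy=y+Xy+X^2y$ in the second formula for $\phi$ and use $\|x'\|\le1$. This gives
\[
\phi(x',Fy)\le\phi(x',y)+\ip g{Xy}+\tfrac{13}2\|X\|^2,\qquad\text{where } g=(2+\|x'\|^2)y-2x' .
\]
Since $\|g\|\le5$, it follows from \eqref{eq:moments} and \eqref{eq:key} that
\begin{equation}\label{eq:stretch}
\E\left[\phi(x',Fy)\mid x'\right]\le\phi(x',y)+5\lambda\ip uy+26\lambda^2 .
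\end{equation}

Together, \eqref{eq:move} and \eqref{eq:stretch} give $\E\,\phi(x',Fy)\le\phi(x,y)-\lambda\ip uy+44\lambda^2$. This implies \eqref{eq:step}, because $\ip uy\ge0$ and $\phi(x,y)\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:det}]
Every real $s$ satisfies $\log(1+s+s^2)\ge s-s^2$. Indeed, $\log(1+s)\ge s-s^2$ for $s\ge0$, and $e^s\le1+s+s^2$ for $s\le0$. Summing over the eigenvalues of the symmetric matrix $X$ gives $\log\det F\ge\tr X-d\|X\|^2$. By \eqref{eq:moments}, $\E\log\det F\ge\lambda\tr M-4d\lambda^2$. Now sum over the iterations.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:margin}]
Privacy is Proposition \ref{prop:privacy}. By Proposition \ref{prop:utility}, some candidate has score below $\nu$, except with probability $2^{-R}\le\frac\beta2$. By Theorem \ref{thm:exp}, with probability at least $1-\beta$ the output has score at most
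\begin{equation}\label{eq:k}
k=\left\lfloor\nu+\frac4\epsilon\log\frac{2N}\beta\right\rfloor .
\end{equation}
Finally, $N=O(d^2\log\frac1{\rho_0}\log\frac1\beta)$ and $\log N\le\sqrt N$, so $k=O\bigl(\frac{d^{1.5}}\epsilon\sqrt{\log\frac1{\rho_0}}\log\frac1{\beta\delta}\bigr)$.
\end{proof}

For the bound of \cite{ENNV25}, even Fact \ref{fact:norm} is unnecessary. With $\sigma=1/d$, the Frobenius norm already gives \eqref{eq:moments}, and privacy holds after multiplying $\nu$ by $\sqrt d$.

\section{When the LP May Have Zero Margin}

We now turn to $Ax\le b$, $x\ge0$ with integer entries bounded by $U$. Set
\[
\Delta=(dU)^d,\qquad Q=2^{d^2}(4dU)^d,\qquad\eta=\frac1{2Q}.
\]

\subsection{Rounding without the constraints}

\begin{thm}[Proposition 1.39 of \cite{LLL82}]\label{thm:lll}
Given $\alpha\in\mathbb Q^d$ and a rational $\theta\in(0,1)$, one can find in polynomial time $p\in\Z^d$ and $q\in\Z$ with $\|p-q\alpha\|_\infty\le\theta$ and $1\le q\le2^{d(d+1)/4}\theta^{-d}$.
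\end{thm}

\begin{lem}\label{lem:round}
Given $x\in[-1,\Delta+1]^d$, one can compute in time $\mathrm{poly}(d,\log U)$ a point $\widetilde x$ such that, for all $a\in\Z^d$ with $\|a\|_\infty\le U$ and all $c\in\Z$,
\[
\ip ax<c+\eta\quad\Longrightarrow\quad\ip a{\widetilde x}\le c .
\]
\end{lem}

\begin{proof}
Let $\theta=\frac1{4dU}$. Truncate the binary expansion of $x$ to get $\alpha$ with $\|\alpha-x\|_\infty\le\theta/Q$, and apply Theorem \ref{thm:lll}. Then $1\le q\le Q$ and $\|p-qx\|_\infty\le2\theta$. If $\ip ax<c+\eta$, then
\[
\ip ap-qc=q\left(\ip ax-c\right)+\ip a{p-qx}<Q\eta+2\theta dU=1 .
\]
The left side is an integer, so it is at most $0$. Take $\widetilde x=p/q$.
\end{proof}

\subsection{Algorithm}

Let $\rho_0=\eta/(2(d+1)\Delta^2)$, and let $k$ be the number \eqref{eq:k} for this margin in dimension $d+1$. It depends only on public parameters. We call the $2d$ inequalities $-x_j\le0$ and $x_j\le\Delta$ the \emph{box constraints}.

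\begin{algorithm}[H]
\caption{Relax, solve and round}\label{alg:general}
\begin{algorithmic}[1]
\STATE Append $k+1$ copies of each box constraint to $Ax\le b$
\STATE Replace each constraint $\ip ax\le c$ by the homogeneous row $(-a,\,c+\eta)\in\R^{d+1}$
\STATE Run Algorithm \ref{alg:main} on these rows with margin parameter $\rho_0$ to obtain $(w,w_0)\in\R^d\times\R$
\STATE If some box row has nonpositive inner product with $(w,w_0)$, return $0$\label{line:check}
\STATE Return the point $\widetilde x$ that Lemma \ref{lem:round} computes from $x=w/w_0$
\end{algorithmic}
\end{algorithm}

The homogeneous rows are nonzero because $c+\eta$ is not an integer. If the algorithm passes line \ref{line:check}, then $-\eta w_0<w_j<(\Delta+\eta)w_0$ for all $j$. This forces $w_0>0$ and $x\in[-1,\Delta+1]^d$, so the last line is well defined.

\subsection{Proof of Theorem \ref{thm:general}}

\begin{proof}
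Neighboring LPs give neighboring inputs to Algorithm \ref{alg:main}, and the last two lines use only its output and public data. Thus Algorithm \ref{alg:general} is $(\epsilon,\delta)$-DP.

If the LP is feasible, it has a vertex $x^*$, and $x^*\in[0,\Delta]^d$ by Cramer's rule. Every homogeneous row has inner product at least $\eta$ with $(x^*,1)$. The rows have norm at most $2\Delta\sqrt{d+1}$, and $\|(x^*,1)\|\le\Delta\sqrt{d+1}$. So the margin is at least $\rho_0$.

With probability at least $1-\beta$, then, all but $k$ rows have positive inner product with $(w,w_0)$. These include the box rows, since each of them occurs $k+1$ times. Hence $x=w/w_0$ satisfies $\ip ax<c+\eta$ for all box constraints and for all but $k$ constraints of $Ax\le b$. By Lemma \ref{lem:round}, $\widetilde x$ satisfies the same constraints exactly. In particular $\widetilde x\ge0$.

Since $\log\frac1{\rho_0}=O(d^2+d\log U)$, we have $k=O\bigl(\frac{d^2}\epsilon\sqrt{d+\log U}\log\frac1{\beta\delta}\bigr)$. The running time is polynomial in $n$, $d$, $\log U$, $\frac1\epsilon$ and $\log\frac1{\beta\delta}$.
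\end{proof}

\end{document}
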